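\documentclass[11pt,twoside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[title]{appendix}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newcommand*{\QEDB}{\hfill\ensuremath{\square}\medskip}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fq}{\mathfrak{q}}

\title{Global and bounded algebro-geometric solutions of the nonlocal nonlinear Schr\"{o}dinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
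\maketitle

\begin{abstract}
The regularity problem is studied for the algebro-geometric solutions of the nonlocal nonlinear Schr\"{o}dinger (NLS) equation, in every genus $g\geq1$ and for both signs of the nonlinearity. The smooth real spectral curves depend on $2g+2$ parameters. We prove that the curves carrying a solution without poles form a set of dimension exactly $g+2$, and that those carrying a bounded solution form a set of dimension exactly $g+1$. Off a set of dimension $g+2$, every solution has a relatively dense set of poles in the $(x,t)$-plane. We also show that the symmetry $\lambda\to-\lambda$ of the curve, which has been used to remove exponential growth, is not necessary for boundedness. The curves without this symmetry that carry a bounded solution again form a set of dimension $g+1$. The only exception is the defocusing equation in genus one, where there are none.
\end{abstract}

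\section{Introduction}

The finite-gap method produces solutions of a soliton equation from an algebraic curve and a point of its Jacobi variety \cite{BBEIM}. These solutions are complex and meromorphic. One therefore has to select the data for which a given reduction holds, and then the data for which the solution is smooth and bounded. For the Ablowitz-Kaup-Newell-Segur (AKNS) system \cite{AKNS}
\begin{equation}
u_t=iu_{xx}-2iu^2v,\qquad v_t=-iv_{xx}+2iuv^2,
\label{akns}
\end{equation}
with the local reductions $v=\pm\bar u$, both steps are classical \cite{Previato,BBEIM}. The reduction
\begin{equation}
v(x,t)=\epsilon\bar u(-x,t),\qquad \epsilon=\pm1,
\label{red}
\end{equation}
leads instead to the nonlocal NLS equation of Ablowitz and Musslimani \cite{AM},
\begin{equation}
u_t(x,t)-iu_{xx}(x,t)+2i\epsilon u^2(x,t)\bar u(-x,t)=0,
\label{nnls}
\end{equation}
which is called focusing for $\epsilon=-1$ and defocusing for $\epsilon=1$.

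For (\ref{nnls}) the first step has been treated several times. Michor and Sakhnovich \cite{MS} obtained initial results, and Smirnov and Matveev \cite{SM} constructed multi-phase solutions from Baker-Akhiezer functions. Xia and Zhou \cite{XZ} derived such solutions from nonlocal finite-dimensional Hamiltonian systems. The spectral curve is $\zeta^2=R(\lambda)$ with a real polynomial $R$, and the solutions in general contain a factor that grows exponentially in $x$. Conditions on the curve that exclude this factor are given in \cite{SM}, and in \cite{XZ} it is removed by taking $R$ even.

Much less is known about the second step. Singularities do occur for solitons and for decaying data \cite{AM,Genoud,RS}, and for perturbations of a constant background \cite{Santini}. Bounded elliptic solutions are found in \cite{KS,XCLM}; in the analysis of stationary solutions in \cite{XCLM} they are the sn, cn and dn waves and their translates. We know of no result in higher genus that tells how many curves carry a smooth or a bounded solution. Moreover, $R$ is even for all the bounded solutions with a smooth curve that we have seen in the literature, so that their curves are spectral curves of the local NLS equation.

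In this paper we count these curves and decide whether evenness is necessary. Let $\mathcal P_g\subset\RR^{2g+2}$ be the open set of real monic polynomials of degree $2g+2$ with simple roots. Let $\mathcal G_g^\epsilon$ and $\mathcal B_g^\epsilon$ consist of those $R\in\mathcal P_g$ that carry a solution of (\ref{nnls}) which is, respectively, smooth on $\RR^2$ and bounded on $\RR^2$. We prove that for all $g\geq1$ and $\epsilon=\pm1$
\begin{equation}
\dim\mathcal G_g^\epsilon=g+2,\qquad \dim\mathcal B_g^\epsilon=g+1,
\label{dims}
\end{equation}
where $\dim$ is the Hausdorff dimension. The curves of \cite[Theorem 3]{XZ} fill an open subset of $\mathcal P_g$, so for almost all of them no choice of the initial phase gives a smooth solution. The even polynomials depend on $g+1$ parameters, and (\ref{dims}) might suggest that they account for all bounded solutions. We show that this is true only for $(g,\epsilon)=(1,1)$. In every other case, further $(g+1)$-parameter families of curves with bounded solutions exist.

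Section 2 recalls the finite-gap theory of (\ref{akns}) in the form that we use. Section 3 contains a criterion for boundedness, a theorem on the poles, and the upper bounds in (\ref{dims}). In section 4 we construct the smooth and the bounded solutions and arrive at the main result, theorem \ref{main}. Section 5 lists what remains open. Two computations with degenerating curves are placed in the appendices.

\section{Review of the algebro-geometric solutions of the AKNS system}

The material of this section is essentially known; see \cite{BBEIM,Previato} for (\ref{akns}) and \cite{SM,XZ} for the reduction.

\subsection{Lax matrices and linearization of the flows}

For $R\in\mathcal P_g$, let $\Gamma$ be the curve $\zeta^2=R(\lambda)$ of genus $g$, with $\zeta\sim\pm\lambda^{g+1}$ at $\infty_\pm$. Let $M_R$ be the set of polynomial matrices
\begin{equation}
L(\lambda)=\begin{pmatrix}A&B\\ C&-A\end{pmatrix},\qquad A^2+BC=R,
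\label{L}
\end{equation}
with $A=\lambda^{g+1}+\cdots$, $B=2u\lambda^g+\cdots$ and $C=2v\lambda^g+\cdots$. It carries the commuting vector fields
\begin{equation}
X_\xi L(\lambda)=\frac{[L(\xi),L(\lambda)]}{2(\xi-\lambda)},\qquad
\frac{X_\xi}{\zeta(\xi)}=\xi^{-1}\partial_0+\xi^{-2}\partial_x-i\xi^{-3}\partial_t+\cdots\quad\text{at }\infty_+.
\label{X}
\end{equation}
The field $\partial_0$ generates the scaling $(B,C)\mapsto(sB,C/s)$. Along $\partial_x$ and $\partial_t$ the pair $(u,v)$ solves (\ref{akns}); these are the solutions \emph{carried by} $R$. The $x$-flow reads
\[
A_x=uC-vB,\qquad B_x=\lambda B-2uA,\qquad C_x=2vA-\lambda C.
\]
Hence $R$ and the solution determine $L$, and neither $u$ nor $v$ vanishes identically, since $R$ is not a square. For odd $g$, the Lax matrices of the finite-dimensional systems in \cite{XZ} take the form (\ref{L}) once their denominators are cleared.

Let $\Omega$ be the space of differentials
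\[
\omega=\frac{f(\lambda)d\lambda}{\zeta}=(\omega_0\lambda^{-1}+\omega_1\lambda^{-2}+\omega_2\lambda^{-3}+\cdots)d\lambda,\qquad \deg f\leq g.
\]
All expansions are taken at $\infty_+$. The holomorphic differentials are those with $\omega_0=0$. For $u\neq0$, the zeros $\xi_j$ of $B$ lift to the points $(\xi_j,A(\xi_j))$ of $\Gamma$, and Lagrange interpolation gives
\begin{equation}
X_\xi\Big(\omega_0\ln u+\sum_{j=1}^g\int^{\xi_j}\omega\Big)=f(\xi).
\label{lin}
\end{equation}
Integration identifies $H_1(\Gamma,\RR)$ with the dual of the space of holomorphic differentials, and the Jacobi variety is $J=H_1(\Gamma,\RR)/H_1(\Gamma,\ZZ)$. By (\ref{lin}), the velocities of the $x$-flow and the $t$-flow on $J$ are the real cycles $\bU$, $\bV$ defined by
\begin{equation}
\oint_{\bU}\omega=\omega_1,\qquad \oint_{\bV}\omega=i\omega_2\qquad(\omega\text{ holomorphic}).
\label{UV}
\end{equation}
Fix a canonical basis of cycles, with period matrix $\mathbf B$, Riemann theta function $\theta$ and divisor $\Theta=\{\theta=0\}\subset J$. We use three standard facts.
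\begin{itemize}
\item[(F1)] A translate of the Abel map of the divisor $\sum_j(\xi_j,A(\xi_j))$ extends to a map $\pi$ of $M_R$ onto $J\setminus\Theta$, which is a principal $\CC^*$-bundle for the scaling \cite{Beauville,Gavrilov}. In particular, the $X_\xi$ span the tangent spaces of $M_R$.
\item[(F2)] The solution with $\pi(L(0,0))=\bD$ is meromorphic on $\CC^2$, and \cite[Chapter 4]{BBEIM}
\begin{equation}
uv=\kappa-\partial_x^2\ln\theta(\bD+x\bU+t\bV).
\label{uv}
\end{equation}
Here $\pm(1-2\kappa\lambda^{-2}+\cdots)d\lambda$ are the expansions at $\infty_\pm$ of the differential with these principal parts, no other poles and zero $a$-periods.
\item[(F3)] No line $\bz+\CC\bU$ is contained in $\Theta$ \cite[Proposition 8.6 and section 9]{SW}.
\end{itemize}

\subsection{Real normalized differentials}

There are unique differentials with purely imaginary periods (see e.g. \cite{GK}) of the form $\eta\in\Omega$ with $\eta_0=1$, and
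\[
dp=\frac{P\,d\lambda}{\zeta}=(1+O(\lambda^{-2}))d\lambda,\qquad
dq=\frac{iQ\,d\lambda}{\zeta}=(2i\lambda+O(\lambda^{-2}))d\lambda,
\]
where $P$ and $Q$ are polynomials of degrees $g+1$ and $g+2$. By uniqueness, $P$, $Q$ and the numerator of $\eta$ have real coefficients. We put
\[
\nu=\eta_1\in\RR,\qquad G=\re\int\eta.
\]
The integrals $p$, $q$, $G$ start at a branch point, so that $\re p$ and $G$ are single-valued and odd under $\zeta\to-\zeta$. Write $p=\lambda+p_0+O(\lambda^{-1})$. Then
\begin{equation}
\oint_\gamma dp=4\pi i\,\bU\cdot\gamma,\qquad \oint_\gamma dq=4\pi i\,\bV\cdot\gamma,\qquad \re p_0=-\nu,
\label{per}
\end{equation}
where the dot is the intersection form. The first two formulae are the Riemann bilinear relations. The third follows from Green's identity for $\re p$ and $G$ on $|\lambda|\leq r$, because each of the two boundary integrals tends to $2\pi(\re p_0+\nu)$.

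\subsection{The nonlocal reduction}

The involution $\sigma(\lambda,\zeta)=(\bar\lambda,\bar\zeta)$ acts on cycles, and (\ref{UV}) gives $\sigma\bU=\bU$ and $\sigma\bV=-\bV$. Write $f^*(\lambda)=\overline{f(\bar\lambda)}$. The involution $(A,B,C)\mapsto(A^*,C^*,B^*)$ of $M_R$ sends $X_\xi$ to $-X_{\bar\xi}$, so it reverses $\partial_x$ and preserves $\partial_t$. Thus (\ref{red}) holds if and only if
\begin{equation}
A=A^*,\qquad C=\epsilon B^*\qquad\text{at }x=t=0.
\label{realL}
\end{equation}
On $J$ this involution induces an affine map $\iota(\bz)=\mathbf h-\sigma\bz$ that preserves $\Theta$. Since $\Theta=-\Theta$ and no nontrivial translation preserves $\Theta$, the point $\mathbf h$ is determined by this property and $2\mathbf h=0$. Consequently $\iota$, as a map of the real torus $H_1(\Gamma,\RR)/H_1(\Gamma,\ZZ)$, is locally independent of $R$.

\begin{lemma}\label{sign}
Every fixed point $\bD\notin\Theta$ of $\iota$ is the initial phase of a solution of (\ref{nnls}) for exactly one $\epsilon$. If $\kappa-\partial_{\bU}^2\ln\theta(\bD)\neq0$, then $\epsilon$ is the sign of this number.
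\end{lemma}
{\bf Proof}
For $\pi(L)=\bD$ we have $(A^*,C^*,B^*)=(A,sB,C/s)$ for some $s\neq0$, and this forces $s$ to be real. A scaling by $r$ replaces $s$ with $s/|r|^2$. Hence (\ref{realL}) can be achieved precisely for $\epsilon=\operatorname{sign}s$. At the origin $uv=\epsilon|u|^2$, and (\ref{uv}) gives the last claim. \QEDB

We call the real zeros of $\theta(\bD+x\bU+t\bV)$ the \emph{poles} of the solution. By (F1)--(F3), the solution is analytic away from them, and $uv$ is unbounded near each of them. A solution without poles is called \emph{global}.

\section{Obstructions to global existence and to boundedness}

Let $\Pi=\RR\bU+\RR\bV$, and let $T$ be the closure of its image in $J$. This real subtorus depends only on $R$. In this section we show that a global solution requires $\dim T\leq g$, and we estimate how many curves satisfy this condition.

\subsection{A criterion for boundedness}

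\begin{theorem}\label{bounded}
A solution of (\ref{nnls}) with initial phase $\bD$ is bounded on $\RR^2$ if and only if
\[
(\bD+T)\cap\Theta=\emptyset\qquad\text{and}\qquad\nu=0.
\]
\end{theorem}
{\bf Proof}
Suppose that $\bz\in(\bD+T)\cap\Theta$. By (F3), $\partial_{\bU}^2\ln\theta$ is unbounded on $(\bz+\RR\bU)\setminus\Theta$. Since $\bD+\Pi$ is dense in $\bD+T$, the product $uv$ is unbounded. By (\ref{red}), so is $u$.

Now suppose that $\bD+T$ misses $\Theta$. Consider $\ell=\ln|u|+\sum_jG(\xi_j)$ on $M_R\setminus\{u=0\}$. By (\ref{lin}), $d\ell$ is constant in the local coordinates given by the commuting flows. The complex hypersurface $u=0$ does not disconnect a coordinate ball, so $\ell$ extends continuously to $M_R$. The function $|u|e^{-\ell}$ is invariant under scaling and defines a continuous function $\phi$ on $J\setminus\Theta$. Moreover $\ell_x=\nu$ and $\ell_t=\re(i\eta_2)=0$. Therefore
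\[
|u(x,t)|=c\,e^{\nu x}\phi(\bD+x\bU+t\bV),\qquad c>0.
\]
For $\nu=0$ this is bounded. For $\nu\neq0$ it is not, because $u\not\equiv0$ and the $x$-flow on $J$ is recurrent in both directions. \QEDB

\subsection{The poles of the solutions}

Theorem \ref{bounded} does not describe the global solutions, since a dense plane in $\bD+T$ could miss a nonempty set $(\bD+T)\cap\Theta$. To find poles we need zeros of $\theta$ that survive a small displacement of the plane. We begin with two lemmas.

\begin{lemma}\label{collision}
Let $\bz\in J$ and $\Phi(x,t)=\theta(\bz+x\bU+t\bV)$. Through any point of $\CC^2$ there passes, counted with multiplicity, at most one branch of $\Phi=0$ that is a holomorphic graph $x=x(t)$.
\end{lemma}
{\bf Proof}
By (F2) and (F3), $\Phi$ belongs to a meromorphic solution $(u,v)$ of (\ref{akns}). Move the point to the origin, give $x$ and $t$ the weights $1$ and $2$, and let $\Phi^0$, $u^0$, $v^0$ be the parts of lowest weight. Each graph contributes a factor $x$ to $\Phi^0$. Suppose that $x$ divides $\Phi^0$ exactly $m\geq1$ times. Then
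\[
u^0v^0=-\partial_x^2\ln\Phi^0=mx^{-2}+O(1),\qquad x\to0,
\]
and this function has weight $-2$. Hence the rational functions $u^0$, $v^0$ solve (\ref{akns}). If their Laurent series in $x$ start with $x^j$ and $x^k$, we get $j+k=-2$ and $j(j-1)=k(k-1)=2m$. So $j=k=-1$ and $m=1$. \QEDB

\begin{lemma}\label{zero}
The function $\theta$ has a zero on every complex line $\bz+\CC\mathbf e$, $\mathbf e\neq0$. If the line lies in $\Theta$, then $\partial_{\bU}\theta$ has a zero on it.
\end{lemma}
{\bf Proof}
Let $f$ be $\theta$ or $\partial_{\bU}\theta$, respectively. The function
\[
n(\bz)=|f(\bz)|\exp\big(-\pi\langle(\im\mathbf B)^{-1}\im\bz,\im\bz\rangle\big)
\]
is well defined and continuous on $J$, respectively on $\Theta$. Suppose that $f(\bz+s\mathbf e)$ never vanishes. Then $\ln|f|$ is harmonic in $s$ and at most $c(1+|s|^2)$, so it is a polynomial of degree at most two. Thus $\ln n$ is a quadratic polynomial with negative Laplacian, and $n\to0$ along some real ray from $\bz$. This is impossible, since the ray returns arbitrarily close to $\bz$ in $J$. \QEDB

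We also need two results from the literature.
\begin{itemize}
\item[(LT)] \emph{The Lelong-Tsuji theorem} (see \cite{Tsuji,Eremenko}). Let $h(y,s)$ be entire on $\CC^2$, and let $h(y,\cdot)$ have no zeros for all $y$ in a set of positive logarithmic capacity, for example an interval. Then the zero set of $h$ is a union of lines $y=\mathrm{const}$.
\item[(Ax)] \emph{Ax's theorem} \cite{Ax,Kirby}. Let $\gamma$ be a nonconstant germ of a holomorphic curve in the universal cover of an abelian variety $\mathcal A$. Suppose that its projection lies in no translate of a proper abelian subvariety. Then the dimensions of the Zariski closures of $\gamma$ and of its projection add up to at least $\dim\mathcal A+1$.
\end{itemize}

\begin{theorem}\label{poles}
If $\dim T>g$, then for every $\bD\in J$ the poles are relatively dense. That is, there is $r>0$ such that every disc of radius $r$ in the $(x,t)$-plane contains a pole.
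\end{theorem}
{\bf Proof}
For $g=1$, the vector $\bU$ spans an eigenspace of $\sigma$, which is a rational line. So $\dim T=2$ exactly when $\bV\neq0$. In that case $\Pi=H_1(\Gamma,\RR)$, and the poles form a translate of a lattice.

Let $g\geq2$. Then $\bU$ and $\bV$ are independent over $\CC$ by (\ref{UV}). It suffices to find a nonempty open set $O\subset\bD+T$ such that
\begin{equation}
\text{for each }\bz\in O,\quad \theta(\bz+x\bU+t\bV)=0\quad\text{for some }(x,t)\in[-1,1]^2,
\label{stable}
\end{equation}
because finitely many translates of $O$ by elements of $\Pi$ cover $\bD+T$.

Since $\dim T>g$, the tangent space of $T$ contains a complex line $\CC\mathbf w$. Put
\[
\Phi(x,t,s)=\theta(\bD+x\bU+t\bV+s\mathbf w),\qquad
K=\Phi_{xx}\Phi_t^2-2\Phi_{xt}\Phi_x\Phi_t+\Phi_{tt}\Phi_x^2.
\]
For real $x,t$ and complex $s$ the argument of $\theta$ lies in $\bD+T$. Let $Z\subset\CC^3$ be the zero set of $\Phi$, and let $Z_s\subset\CC^2$ be its slices. By (F3), $Z_s$ contains no line $t=\mathrm{const}$. By lemma \ref{collision}, $\Phi_x\not\equiv0$ on each component of $Z_s$. Such a component is thus a straight line exactly when $K$ vanishes on it. Call an irreducible component of $Z$ \emph{vertical} if it is a union of lines parallel to the $s$-axis. The vertical components form a set $\mathcal C\times\CC$, where $\mathcal C$ is an analytic curve, possibly empty.

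\emph{Step 1: some nonvertical component $X$ of $Z$ has $K|_X\not\equiv0$.} Suppose not. Then every component of every $Z_s$ that does not lie in $\mathcal C$ is a straight line. By lemma \ref{zero} these lines cover $\CC^2\setminus\mathcal C$, and each of them has a point where $\Phi_x=0$. A second branch of $Z_s$ passes through this point. By lemma \ref{collision} it is not a graph over $t$, so it belongs to $\mathcal C$. The points where $\mathcal C$ has such a branch form a discrete set.

The lines also have only countably many directions. Indeed, the Zariski closure in $J$ of such a line is a translate of an abelian subvariety and lies in $\Theta$. By (F3) its tangent space does not contain $\bU$, so it meets $\CC\bU+\CC\bV$ exactly in the direction of the line. There are countably many abelian subvarieties. Altogether there are countably many lines, and they cannot cover $\CC^2\setminus\mathcal C$.

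\emph{Step 2: $X$ has points over the real plane.} Write $X=\{h=0\}$ with $h$ entire. By (F3), we can choose a real open rectangle $I_1\times I_2$ on which $h(x,t,0)\neq0$. Suppose that $X$ has no point over it. By (LT) in the variable $x$, the function $h(x,t,\cdot)$ has no zeros whenever $x\in\CC$, $t\in I_2$ and $h(x,t,0)\neq0$. For all $x$ outside a discrete set we can then apply (LT) in the variable $t$. This shows that $X$ is vertical, a contradiction.

By the Weierstrass preparation theorem, $X$ therefore contains a holomorphic graph $s=S(x,t)$ over a neighbourhood of a real point. After moving this point and shrinking the neighbourhood, we may assume that $K\neq0$ on the graph. Then $\Phi$ is $s-S$ times a nonvanishing function, and $dS\neq0$.

\emph{Step 3: construction of $O$.} Regard $S$ as a map from the real $(x,t)$-plane to $\CC=\RR^2$. If it has rank two at some point, the restriction of $\theta$ to a translate of $\Pi$ in $\bD+T$ has a nondegenerate zero. The implicit function theorem then gives (\ref{stable}).

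Otherwise $S$ has rank one. A level curve of $S$ gives a real analytic arc $\gamma\subset(\bz+\Pi)\cap\Theta$ through a point $\bz\in\bD+T$. Since $K\neq0$, the arc is not straight, and $d\theta|_\Pi\neq0$ at $\bz$. Let $\bar J$ be $J$ with the conjugate complex structure, and embed $J$ diagonally in $J\times\bar J$. The exchange of the two factors is antiholomorphic and fixes the diagonal. Let $Y$ be the Zariski closure of $\gamma$ in $J\times\bar J$, and let $\mathcal A$ be the smallest translate of an abelian subvariety containing $Y$. Both are irreducible and invariant under the exchange.

As $\gamma$ is not straight, $\mathcal A$ contains $\bz+\Pi$, and hence $\bD+T$. The complexification of $\gamma$ lies in a complex two-plane of the universal cover, so (Ax) gives $\dim Y\geq\dim\mathcal A-1$. On the other hand, $Y$ lies in $\mathcal A\cap(\Theta\times\bar J)$ and in $\mathcal A\cap(J\times\Theta)$. Near $\bz$ these are smooth hypersurfaces of $\mathcal A$, cut out by $\theta$ and $\bar\theta$ with nonzero differentials. Hence both coincide with $Y$ there.

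It follows that $\bar\theta=e^{2i\varphi}\theta$ on $\bD+T$ near $\bz$, with a real analytic real-valued $\varphi$. The function $e^{i\varphi}\theta$ is then real, vanishes at $\bz$, and has a nonzero derivative along $\Pi$. The implicit function theorem gives (\ref{stable}) again. \QEDB

\subsection{Deformations with constant periods}

Locally in $\mathcal P_g$ we identify the homology groups of the curves. Then $\bU$, $\bV$ and $\nu$ are real analytic functions of $R$.

\begin{proposition}\label{fibre}
A submanifold of $\mathcal P_g$ on which $\bU$ and $\bV$ are constant has dimension at most two. If $\nu$ is constant as well, its dimension is at most one.
\end{proposition}
{\bf Proof}
Let $\delta$ denote the derivative along a tangent vector of the submanifold, at fixed $\lambda$. By (\ref{per}) the periods of $dp$ and $dq$ are constant. Hence $\delta p$ and $\delta q$ are single-valued meromorphic functions, odd in $\zeta$ and bounded at $\infty_\pm$. Consider
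\[
\Xi=\delta p\,dq-\delta q\,dp.
\]
Near a branch point $\lambda_j$, this form does not change if the derivatives are taken at fixed $\sqrt{\lambda-\lambda_j}$, so it is holomorphic there. It is even in $\zeta$, and is therefore a polynomial in $\lambda$ times $d\lambda$. An odd function is determined by its differential, so $\delta p$ and $\delta q/i$ have real coefficients. The expansion at $\infty_+$ and (\ref{per}) now give
\[
\Xi=i(-2\lambda\,\delta\nu+c)\,d\lambda,\qquad c\in\RR.
\]
Thus $\Xi=0$ imposes two real linear conditions on the tangent vector, and only one if $\nu$ is constant. If the proposition failed, there would be a nonconstant path along which $\Xi=0$.

On such a path write $q=F(p)$ near $\infty_+$. The equation $\Xi=0$ says that $F$ does not vary. Hence the image of $\Gamma$ under the meromorphic functions
\[
\varphi=\frac{dq}{dp},\qquad\psi=\frac{d\varphi}{dp}
\]
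is a fixed algebraic curve. Let $\Gamma'$ be its normalization. The differential $dp=d\varphi/\psi$ is pulled back from $\Gamma'$ and has a double pole at $\infty_+$. So $\Gamma\to\Gamma'$ is unramified at $\infty_+$, and all points of the same fibre are poles of $dp$. The only other pole is $\infty_-$, and it lies in a different fibre because $\psi(\infty_\pm)=\pm2i$. Thus $\Gamma\to\Gamma'$ is an isomorphism.

Finally, $\lambda$ is the unique function on $\Gamma'$ that is regular away from the poles of $d\varphi/\psi$ and satisfies $\lambda-\varphi/(2i)\to0$ at these poles. Its branch values, the roots of $R$, are therefore constant along the path. This is a contradiction. \QEDB

\begin{corollary}\label{upper}
There is a set of dimension at most $g+2$ in $\mathcal P_g$ outside which every solution has relatively dense poles. In particular $\dim\mathcal G_g^\epsilon\leq g+2$. Moreover $\dim\mathcal B_g^\epsilon\leq g+1$.
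\end{corollary}
{\bf Proof}
The tangent space of $T$ is rational and $\sigma$-invariant. So $\dim T\leq g$ implies $\bU\in W_+$ and $\bV\in W_-$ for rational subspaces $W_\pm$ of the two eigenspaces of $\sigma$, with $\dim W_++\dim W_-\leq g$. There are countably many such pairs. Each defines a real analytic set, which is a countable union of manifolds on which the map $R\mapsto(\bU,\bV)$ has constant rank. This rank is at most $g$. By proposition \ref{fibre}, the manifolds have dimension at most $g+2$. With the additional equation $\nu=0$, the same argument gives $g+1$. It remains to apply theorems \ref{poles} and \ref{bounded}. \QEDB

\begin{remark}
The form $\Xi$ comes from the theory of Whitham and isoperiodic deformations \cite{Krichever,GS,CS}, and the parametrization of finite-gap solutions by wave numbers and frequencies is studied in \cite{BK}. Proposition \ref{fibre} makes no assumption on the common zeros of $dp$ and $dq$. This matters here, since such zeros are the source of the new solutions in section 4.
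\end{remark}

\section{Construction of global and bounded solutions}

We start from even polynomials and deform them within the set where $T$ stays in a fixed torus of dimension $g$. The linearization of this problem turns out to be a Sylvester matrix.

\subsection{Curves with an even polynomial}

For even $R$, the curve has a second antiholomorphic involution
\[
\sigma'(\lambda,\zeta)=(-\bar\lambda,(-1)^{g+1}\bar\zeta),
\]
which commutes with $\sigma$ and fixes $\infty_\pm$. The cycles with $\sigma'\gamma=-\gamma$ form a primitive isotropic lattice $\Lambda$ of rank $g$. We take a basis of $\Lambda$ as the $a$-cycles, and put $\Lambda_\RR=\Lambda\otimes\RR$ and $T_\Lambda=\Lambda_\RR/\Lambda$.

Let $\tilde\Lambda$ be the preimage of $\Lambda$ in the homology of $\Gamma\setminus\{\infty_\pm\}$. Its elements are reversed by $\sigma'$ too. Indeed, $\gamma+\sigma'\gamma$ is invariant and is a multiple of the circle around $\infty_+$, which is reversed. For $\omega=f\,d\lambda/\zeta$ with real $f$, we have $\sigma'^*\omega=\bar\omega$ if $f$ has the parity of $g$, and $\sigma'^*\omega=-\bar\omega$ if $f$ has the opposite parity. Hence
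\begin{equation}
\oint_\gamma\omega\in
\begin{cases}i\RR,& f(-\lambda)=(-1)^gf(\lambda),\\ \RR,& f(-\lambda)=(-1)^{g+1}f(\lambda),\end{cases}
\qquad\gamma\in\tilde\Lambda.
\label{parity}
\end{equation}
By a count of dimensions, these conditions for holomorphic $\omega$ characterize $\Lambda_\RR$ among the real cycles. In particular $\bU,\bV\in\Lambda_\RR$, so $dp$ and $dq$ have zero periods on $\tilde\Lambda$. By uniqueness, $P$ and $Q$ have the parities of their degrees.

We call an even $R$ \emph{$\epsilon$-regular} if it carries a solution of (\ref{nnls}) with $u(0,0)\neq0$ and $(\bD+T_\Lambda)\cap\Theta=\emptyset$. The classical tori of the local NLS equation provide examples.

\begin{lemma}\label{regular}
Let $R\in\mathcal P_g$ be even.
\begin{itemize}
\item[(a)] If no root of $R$ is purely imaginary, then $R$ is $(-1)$-regular.
\item[(b)] If all roots are purely imaginary, then $R$ is $(+1)$-regular. In this case $P$ and $Q$ are coprime, they do not vanish at the roots of $R$, and $PQ'-P'Q$ has no purely imaginary zero.
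\end{itemize}
\end{lemma}
{\bf Proof}
Let $\hat A,\hat B,\hat C$ be the entries of $i^{-g-1}L(ik)$. Let $N\subset M_R$ be the set where $\hat A$ is real and $\hat C=-\epsilon\overline{\hat B}$ for real $k$. On $N$,
\begin{equation}
\hat A^2-\epsilon|\hat B|^2=\varrho(k),\qquad\varrho(k)=(-1)^{g+1}R(ik).
\label{norm}
\end{equation}
The fields $i^{1-g}X_{ik}$, $k\in\RR$, preserve $N$ by (\ref{X}). By (\ref{lin}) and (\ref{parity}), their projections span $\Lambda_\RR$. It thus suffices to find $L\in N$ with (\ref{realL}) and $u\neq0$ whose orbit under these fields is bounded. The flows are then complete, and $\bD+T_\Lambda\subset\pi(M_R)=J\setminus\Theta$.

In case (a), $N$ is compact by (\ref{norm}), and we take
\[
A\pm B=\prod_{\re\lambda_j>0}(\lambda\mp\lambda_j),\qquad C=-B,
\]
where the $\lambda_j$ are the roots of $R$. In case (b), let $l_0<r_0<\cdots<l_g<r_g$ be the roots of $\varrho$, so that $r_j=-l_{g-j}$, and take
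\[
A\pm iB=\prod_{j=0}^g(\lambda\mp il_j),\qquad C=B.
\]
In both cases $A$ and $B$ are real with the parities of $g+1$ and $g$, and $u\neq0$. So $L\in N$ and (\ref{realL}) holds. In case (b), the polynomial $2\hat A=\prod(k-l_j)+\prod(k-r_j)$ changes sign across each gap $[l_j,r_j]$. By (\ref{norm}), $\hat A$ cannot vanish outside the gaps, so it keeps one zero in each gap along the flows. This bounds the coefficients of $\hat A$, and then those of $\hat B$.

For the last claims in (b), note that the loops around the gaps belong to $\tilde\Lambda$. Hence any nontrivial real combination of the real polynomials $i^{-g-1}P(ik)$ and $i^{-g}Q(ik)$ has zero integral against $|\varrho|^{-1/2}$ over each gap. It therefore changes sign inside each of the $g+1$ gaps. Its degree is at most $g+2$, so all its zeros are real and simple. This gives the statement on $PQ'-P'Q$. All zeros of $P(ik)$ lie inside the gaps, so $P$ is coprime to $Q$ and to $R$. If $Q$ vanished at a root of $R$, then by parity it would have $g+3$ zeros. \QEDB

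\subsection{Deformation and bifurcation}

Let $R_*$ be $\epsilon$-regular, with initial phase $\bD$. We transport $\tilde\Lambda$ and $\bD$ to all nearby $R\in\mathcal P_g$, even or not. By section 2.3 and continuity, $\bD$ remains the initial phase of a solution of (\ref{nnls}) with the same $\epsilon$, and $\bD+T_\Lambda$ still misses $\Theta$. In particular, $\epsilon$-regularity is an open condition on even polynomials.

Let $\Omega'$ and $\Omega''$ be the real spaces of those $\omega\in\Omega$ with real $f$ whose periods on $\tilde\Lambda$ are imaginary and real, respectively. The period map $\Omega\to\operatorname{Hom}(\tilde\Lambda,\CC)$ is bijective, and $f$ is real exactly when $\oint_{\sigma\gamma}\omega=\overline{\oint_\gamma\omega}$ on $\tilde\Lambda$. Hence $\dim\Omega'+\dim\Omega''=g+1$, and we can choose bases whose periods on $\tilde\Lambda$ do not depend on $R$. We arrange that all basis elements are holomorphic except one, $\eta^\Lambda\in\Omega'$, with $\eta^\Lambda_0=1$. Define
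\[
F(R)=\big(\omega_1\text{ for the basis of }\Omega';\ \ \omega_2\text{ for the basis of }\Omega''\big)\in\RR^{g+1},
\]
and let $F^h\in\RR^g$ be obtained by omitting $\eta^\Lambda_1$.

A real cycle lies in $\Lambda_\RR$ exactly when all holomorphic elements of $\Omega'\oplus i\Omega''$ have imaginary integrals over it. By (\ref{UV}), the equation $F^h=0$ therefore means $T\subset T_\Lambda$. When it holds, $\nu=\eta_1^\Lambda$, since $\eta-\eta^\Lambda$ is a holomorphic element of $\Omega'$. With theorem \ref{bounded} we obtain, for $R$ near $R_*$,
\begin{equation}
F^h(R)=0\ \Rightarrow\ R\in\mathcal G_g^\epsilon,\qquad
F(R)=0\ \Rightarrow\ R\in\mathcal B_g^\epsilon.
\label{impl}
\end{equation}
Write $R=R_e+R_o$ for the even and odd parts; each has $g+1$ free coefficients. For even $R$, the spaces $\Omega'$ and $\Omega''$ are the two parity classes in (\ref{parity}). Hence $F=0$ whenever $R_o=0$.

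For even $R$ put $\mu=\lambda^2$. Let $\tilde P(\mu)$ be $P$ or $P/\lambda$, whichever is even, define $\tilde Q$ in the same way, and introduce the resultant
\[
\mathcal D(R)=\Res(\tilde P,\tilde Q).
\]

\begin{lemma}\label{jac}
On $R_o=0$, the determinant of $\partial F/\partial R_o$ is $\mathcal D$ times a continuous nonvanishing function.
\end{lemma}
{\bf Proof}
Let $\omega=f\,d\lambda/\zeta$ be a basis element. Its variation $\delta\omega$ at fixed $\lambda$ has no residues and zero $a$-periods. Near a branch point, $\int\delta\omega=-\delta\lambda_j\,f/\zeta+O(1)$, where $\delta\lambda_j=-\delta R(\lambda_j)/R'(\lambda_j)$. The differentials $dp$ and $dq$ have zero $a$-periods too. By the bilinear relations, the residues of $(\int\delta\omega)\,dp$ add up to zero, and so do those of $(\int\delta\omega)\,dq$. This gives
\[
\delta\omega_1=-\sum_{j=1}^{2g+2}\frac{fP\,\delta R}{R'^2}(\lambda_j),\qquad
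\delta\omega_2=-\sum_{j=1}^{2g+2}\frac{fQ\,\delta R}{R'^2}(\lambda_j).
\]
The products $fP$ for $\omega\in\Omega'$ and $fQ$ for $\omega\in\Omega''$ are odd polynomials of degree at most $2g+1$, and so is $\delta R_o$. Such polynomials are parametrized by their values at one root from each pair $\pm\lambda_j$. Hence the pairing $\sum_j(h_1h_2/R'^2)(\lambda_j)$ is nondegenerate on them. Up to a nonvanishing factor, our determinant is thus that of the map $(f_1,f_2)\mapsto f_1P+f_2Q$, where $f_1$ and $f_2$ have degrees at most $g$ and the parities of $g$ and $g+1$. After division by $\lambda$, this is the Sylvester map of $\tilde P$ and $\tilde Q$. \QEDB

\begin{proposition}\label{bif}
\begin{itemize}
\item[(a)] If some $\epsilon$-regular polynomial has $\mathcal D\neq0$, then $\dim\mathcal G_g^\epsilon\geq g+2$ and $\dim\mathcal B_g^\epsilon\geq g+1$.
\item[(b)] If $\mathcal D$ takes both signs on a connected set of $\epsilon$-regular polynomials, then the non-even polynomials in $\mathcal B_g^\epsilon$ form a set of dimension at least $g+1$.
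\end{itemize}
\end{proposition}
{\bf Proof}
In case (a), $F$ and $F^h$ are submersions at that polynomial by lemma \ref{jac}, and we apply (\ref{impl}).

For (b) we use the change-of-index principle of Krasnosel'skii \cite{Kras}. We may take the connected set to be open among the even polynomials. Since $\mathcal D$ is analytic, the closures of $\{\mathcal D>0\}$ and $\{\mathcal D<0\}$ cover it, so they have a common point $R_*$ in it. Work in a product of small balls $O_e\times O_o$ around $R_*$, and put
\[
\mathcal N=\{F=0,\ R_o\neq0\},\qquad\Sigma=\overline{\mathcal N}\cap(O_e\times\{0\}).
\]
For $R_e\notin\Sigma$, the origin is an isolated zero of $F(R_e,\cdot)$, locally uniformly in $R_e$. Its Brouwer index is therefore locally constant on $O_e\setminus\Sigma$. If $\mathcal D(R_e)\neq0$, then $R_e\notin\Sigma$ by the implicit function theorem, and the index is $\operatorname{sign}\mathcal D(R_e)$ up to a fixed sign. Hence $\Sigma$ disconnects the $(g+1)$-dimensional ball $O_e$, and $\dim\Sigma\geq g$.

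The set $\mathcal N$ is semianalytic and nonempty, so $\dim(\overline{\mathcal N}\setminus\mathcal N)<\dim\mathcal N$ (see \cite{BM}). Since $\Sigma\subset\overline{\mathcal N}\setminus\mathcal N$, we get $\dim\mathcal N\geq g+1$. By (\ref{impl}), $\mathcal N\subset\mathcal B_g^\epsilon$. \QEDB

\subsection{Solutions of genus one}

In genus one the new solutions are explicit. For $-1<\fq<0$ write $\fq=e^{2\pi i\tau}$ with $\re\tau=\frac12$. Let $\wp$ be the Weierstrass function of the rhombic lattice $\ZZ+\tau\ZZ$, with invariants $g_2,g_3$, and let
\[
\vartheta(z)=\sin\pi z\prod_{n\geq1}(1-2\fq^n\cos2\pi z+\fq^{2n}).
\]

\begin{proposition}\label{genus1}
\begin{itemize}
\item[(a)] For $\fq$ near $-\frac12$ there is $\alpha\in(0,\frac12)$ with $\vartheta'(\alpha)=0$. For $0<y<\im\tau$, the function
\begin{equation}
u(x,t)=\frac{\vartheta'(0)\,\vartheta(x+iy+\alpha)}{\vartheta(\alpha)\,\vartheta(x+iy)}\,e^{3i\wp(\alpha)t}
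\label{ell}
\end{equation}
is a bounded solution of (\ref{nnls}) with $\epsilon=-1$. It is carried by the non-even polynomial
\begin{equation}
R=\lambda^4-6\wp(\alpha)\lambda^2-4\wp'(\alpha)\lambda+g_2-3\wp(\alpha)^2.
\label{ellR}
\end{equation}
The non-even part of $\mathcal B_1^{-1}$ has dimension at least two.
\item[(b)] Every polynomial in $\mathcal B_1^{+1}$ is even.
\end{itemize}
\end{proposition}
{\bf Proof}
(a) We have
\[
(\ln\vartheta)''(\tfrac12)=-\pi^2-8\pi^2\sum_{n\geq1}\frac{\fq^n}{(1+\fq^n)^2}.
\]
At $\fq=-\frac12$ the first term of the sum is $-2$, and the positive terms add up to less than $\frac13$. So for $\fq$ near $-\frac12$ the point $\frac12$ is a strict local minimum of $\vartheta$. As $\vartheta(0)=0$ and $\vartheta>0$ on $(0,1)$, there is a local maximum $\alpha\in(0,\frac12)$. It is not a half-period, so $\wp'(\alpha)\neq0$.

Put $z=x+iy$. Because $\vartheta'(\alpha)=0$, the function (\ref{ell}) is Hermite's solution of the Lam\'e equation $u_{xx}=(2\wp(z)+\wp(\alpha))u$ \cite[Chapter 23]{WW}. The function $v=-\bar u(-x,t)$ is obtained from it by $\alpha\to-\alpha$, $t\to-t$. The addition theorems give
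\[
uv=\wp(z)-\wp(\alpha),\qquad 2u_xv=\wp'(z)-\wp'(\alpha),\qquad 2uv_x=\wp'(z)+\wp'(\alpha).
\]
Hence (\ref{akns}) holds. The Lax matrix has the entries
\[
A=\lambda^2-2\wp(z)-\wp(\alpha),\qquad B=2(\lambda u+u_x),\qquad C=2(\lambda v-v_x),
\]
which yields (\ref{ellR}). This quartic has the invariants $g_2,g_3$, so its roots are simple. The solution is periodic in $x$ and has no poles, so it is bounded.

The scaling $u\to ru(rx,r^2t)$, $r>0$, rescales the lattice. As $\fq$ and $r$ vary, $(g_2,g_3)$ fills an open subset of $\RR^2$. Since $g_2$ and $g_3$ are polynomials in the coefficients of $R$, the dimension is at least two.

(b) By (\ref{realL}), $R=A^2+|B|^2$ on $\RR$. Its roots are simple, so $R>0$ there. By the proof of theorem \ref{poles} we have $\bV=0$, which means $R=\lambda^4+r_2\lambda^2+r_1\lambda+r_0$. Then $\nu=0$ gives $\eta=\lambda\,d\lambda/\zeta$. Both ends of the real line $\zeta=\sqrt R$ lie at $\infty_+$, where $G=\ln|\lambda|+\mathrm{const}+o(1)$. Therefore
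\[
\int_0^\infty\lambda\big(R(\lambda)^{-1/2}-R(-\lambda)^{-1/2}\big)d\lambda=0.
\]
The integrand has the sign of $-r_1$, so $r_1=0$. \QEDB

\begin{remark}
The points $\pm\alpha$ are the extra critical points of the Green function of a rhombic torus studied by Lin and Wang \cite{LW}. The analysis of stationary solutions in \cite[section 3]{XCLM} assumes that the Weierstrass cubic has three real roots, and so it does not cover (\ref{ell}).
\end{remark}

\subsection{Solutions of higher genus}

For $g\geq2$ we locate a sign change of $\mathcal D$ near degenerate curves. Let $R_0$ be an even polynomial of genus $g_0\geq0$. (For $g_0=0$ the Jacobi variety is a point and $\theta=1$; the definitions of $P$, $Q$, $\kappa$, $\mathcal D$ and lemma \ref{regular} remain valid.) For small $\delta>0$, consider two families of even polynomials of genus $g_0+2n$.
\begin{itemize}
\item[(I)] $R_0$ has no purely imaginary root, $\mu_1,\dots,\mu_n$ are distinct negative numbers, and
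\[
R_\delta=R_0\prod_{j=1}^n\big((\mu-\mu_j)^2+\delta^2\big).
\]
\item[(II)] All roots of $R_0$ are purely imaginary, $n=1$, $\mu_1$ is the smallest root of $R_0$ as a polynomial in $\mu$, and
\[
R_\delta=\frac{R_0}{\mu-\mu_1}\prod_{l=1}^3(\mu-\mu_1-\delta e_l).
\]
Here $e_1,e_2,e_3$ are the half-period values of the function $\wp$ of section 4.3.
\end{itemize}

\begin{lemma}\label{asym}
Let $\chi=\frac{d}{d\mu}\ln(Q_0/P_0)$, and assume that $\tilde P_0\tilde Q_0\neq0$ at each $\mu_j$. As $\delta\to0$,
\begin{equation}
\frac{\mathcal D(R_\delta)}{\delta^{2n}}\to c\,\mathsf v^n\,\mathcal D(R_0)\prod_{j\neq l}(\mu_j-\mu_l)\prod_{j=1}^n(\chi\tilde P_0\tilde Q_0)(\mu_j),
\label{Dasym}
\end{equation}
where $c\neq0$ depends only on $g_0$ and $n$. In case (I), $\mathsf v=-\frac12$. In case (II),
\begin{equation}
\mathsf v=32\pi^4\sum_{m\geq1}\frac{m^2\fq^m}{(1-\fq^m)^2}.
\label{var}
\end{equation}
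\end{lemma}

\begin{lemma}\label{cusp}
In case (II), let $\fq$ range over a compact interval in $(-1,0)$. For all sufficiently small $\delta$, all the polynomials $R_\delta$ are $(+1)$-regular.
\end{lemma}

These lemmas are proved in Appendices A and B. We can now state the main result.

\begin{theorem}\label{main}
Let $g\geq1$ and $\epsilon=\pm1$.
\begin{itemize}
\item[(i)] The polynomials $R\in\mathcal P_g$ that carry a global solution of (\ref{nnls}) form a set of dimension $g+2$. Those that carry a bounded solution form a set of dimension $g+1$.
\item[(ii)] If $(g,\epsilon)\neq(1,1)$, the non-even polynomials that carry a bounded solution form a set of dimension $g+1$. If $(g,\epsilon)=(1,1)$, there are none.
\end{itemize}
\end{theorem}
{\bf Proof}
All the upper bounds are contained in corollary \ref{upper}.

\emph{The case $\epsilon=-1$, $g\geq2$.} We use the family (I) with $n=\lfloor g/2\rfloor$. For even $g$ take $R_0=\mu-1$. Then
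\[
P_0=\lambda,\qquad Q_0=2\mu-1,\qquad\chi=\frac{2\mu+1}{2\mu(2\mu-1)}.
\]
For odd $g$ take $R_0=(\mu-1)(\mu-17)$. Then
\[
P_0=\mu-c_0,\qquad Q_0=2\lambda(\mu-9),\qquad\chi=\frac1{2\mu}+\frac1{\mu-9}-\frac1{\mu-c_0}.
\]
Here $0<c_0<1$, because by (\ref{parity}) the lattice $\Lambda$ contains the loop around $[-1,1]$. Thus $\chi\to-\infty$ as $\mu\to0^-$, while $\chi(-3)=\frac1{3+c_0}-\frac14>0$.

In both cases $\mathcal D(R_0)\neq0$, the product $\tilde P_0\tilde Q_0$ has constant sign on $\mu<0$, and $\chi$ takes both signs there. Fix $\mu_2,\dots,\mu_n$ with $\chi(\mu_j)\neq0$. By (\ref{Dasym}), two choices of $\mu_1$ give opposite signs of $\mathcal D(R_\delta)$ for small $\delta$. As polynomials in $\mu$, both have $g_0+1$ positive roots and $n$ pairs of nonreal roots. The set of all such polynomials with simple roots is connected, and its elements are $(-1)$-regular by lemma \ref{regular}(a). Both parts of proposition \ref{bif} apply.

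\emph{The case $\epsilon=1$, $g\geq2$.} We use the family (II) with $g_0=g-2$. By lemma \ref{regular}(b), the limit (\ref{Dasym}) is $\mathsf v$ times a nonzero number independent of $\fq$. Clearly $\mathsf v<0$ at some small negative value $\fq_1$. For $\fq<0$, each term of the sum in (\ref{var}) is at least $m^2\fq^m$. At $\fq=-\frac12$, the term $m=2$ exceeds this bound by $\frac79$, and $\sum m^2\fq^m=-\frac2{27}$. So $\mathsf v>0$ there. For fixed small $\delta$, lemma \ref{cusp} shows that $-\frac12\leq\fq\leq\fq_1$ gives a path of $(+1)$-regular polynomials. The signs of $\mathcal D$ at its ends are opposite, and proposition \ref{bif} applies again.

\emph{The case $g=1$.} Part (i) follows from proposition \ref{bif}(a) and lemma \ref{regular}. We take $R=(\mu-1)(\mu-17)$ for $\epsilon=-1$, and any even $R$ with purely imaginary roots for $\epsilon=1$. Part (ii) follows from proposition \ref{genus1}. \QEDB

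\begin{remark}
The local reductions $v=\pm\bar u$ require $R(\lambda)=R^*(-\lambda)$, which for real $R$ means that $R$ is even. Hence the solutions in theorem \ref{main}(ii) are not isospectral to any solution of the local NLS equation. In particular, they are not complex translates of such solutions.
\end{remark}

\begin{remark}
The nonlocal Hamiltonian systems of \cite[section 3.2]{XZ} have $g=2N-1$. Their eigenvalue parameters and integrals of motion determine $R$, which has $4N$ real coefficients. By theorem \ref{main}, among the polynomials with simple roots, a compatible solution of these systems on the whole $(x,t)$-plane can exist only on a set of dimension at most $2N+1$.
\end{remark}

\section{Conclusion and discussion}

In genus $g$, global existence for the nonlocal NLS equation imposes $g$ real conditions on the spectral curve, and boundedness imposes one more. Evenness of $R$ is one way to satisfy these conditions, but it is the only way just for the defocusing equation in genus one. Three questions are not settled here.
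\begin{itemize}
\item[1)] We have not listed all the components of $\mathcal B_g^\epsilon$. For $g\geq2$ the non-even families come from a degree argument, and we have no closed formula for their branch points.
\item[2)] Regularity depends on the initial phase as well as on the curve. Indeed, (\ref{nnls}) is invariant under $x\to x+iy$, and by lemma \ref{zero} some such translate of any solution has a pole. It would be useful to describe explicitly the phases that satisfy the criterion of theorem \ref{bounded}.
\item[3)] We have assumed that $R$ has simple roots. Singular curves, which give solitons on an algebro-geometric background, need a separate treatment.
\end{itemize}

\begin{appendices}

\section{The proof for lemma \ref{asym}}

As $\delta\to0$, branch points of $R_\delta$ cluster at the $2n$ points $\pm\sqrt{\mu_j}$. In each cluster put $\mu=\mu_j+\delta s$. Each cluster contains one small cycle that is reversed by $\sigma'$. In case (I) it is the loop around $s=\pm i$, since $\sigma'$ fixes the points of $\Gamma_0$ over the imaginary axis. In case (II) write $s=\wp(z)$. The involution $\sigma'$ conjugates $s$ and fixes the points with large negative $s$, so it acts as $z\to-\bar z$. The small cycle is then the real period, taken along a line $0<\im z<\im\tau$.

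The space $\Lambda_\RR$ is spanned by these $2n$ cycles and by the cycles of $\Lambda_0$, drawn away from the clusters. Indeed, for a cycle $\gamma$ of the second kind, $\gamma+\sigma'\gamma$ is invariant and is a combination of small cycles, so it vanishes.

Let $\langle\cdot\rangle$ be the mean over a small cycle with respect to the form $\varpi$, where $\varpi=ds/\sqrt{s^2+1}$ in case (I) and $\varpi=dz$ in case (II). The polynomial $P_\delta$ is determined by a square linear system, namely the expansion at $\infty_+$ and the vanishing of the periods on $\Lambda$. Divide the equation for each small cycle by the period of $d\lambda/\zeta$ over that cycle. Then the system converges as $\delta\to0$, and these equations become $P(\pm\sqrt{\mu_j})=0$. Away from the clusters $\zeta\to\zeta_0\prod_j(\mu-\mu_j)$, so the limit system has the unique solution $P_0\prod_j(\mu-\mu_j)$. The same holds for $Q$. Thus
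\begin{equation}
\tilde P_\delta\to\tilde P_0\prod_j(\mu-\mu_j),\qquad\tilde Q_\delta\to\tilde Q_0\prod_j(\mu-\mu_j).
\label{conv}
\end{equation}

Let $\mu_j^P$ and $\mu_j^Q$ be the zeros that tend to $\mu_j$. On the small cycle, $dp$ is a constant multiple of $\phi_P(\mu)(\mu-\mu_j^P)\varpi$. Here $\phi_P$ is holomorphic on a fixed disc around $\mu_j$, and converges there to a nonvanishing function. The vanishing of the period gives
\[
\mu_j^P=\mu_j+\delta\frac{\langle s\phi_P\rangle}{\langle\phi_P\rangle}
=\mu_j+\delta\langle s\rangle+\delta^2\mathsf v\,\frac{\phi_P'}{\phi_P}(\mu_j)+O(\delta^3),\qquad
\mathsf v=\langle s^2\rangle-\langle s\rangle^2.
\]
The same formula holds for $Q$, and $\phi_Q/\phi_P$ tends to a constant multiple of $Q_0/P_0$. Hence
\[
\mu_j^Q-\mu_j^P=\delta^2\big(\mathsf v\chi(\mu_j)+o(1)\big).
\]
The resultant is a constant times the product of all differences of zeros. Together with (\ref{conv}), this gives (\ref{Dasym}).

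In case (I), the substitution $s=i\sin\varphi$ gives $\mathsf v=-\frac12$. In case (II), formula (\ref{var}) follows from the Fourier series
\[
\wp(z)=\mathrm{const}-4\pi^2\sum_{m\geq1}\frac{m}{1-\fq^m}\big(e^{2\pi imz}+\fq^me^{-2\pi imz}\big),\qquad0<\im z<\im\tau.
\]

\section{The proof for lemma \ref{cusp}}

The family (II) is a degeneration along separating cycles (compare \cite[Chapter III]{Fay}). The part of the curve over a small disc around $\pm\sqrt{\mu_1}$ is a torus with one hole. So
\[
H_1(\Gamma_\delta)=H_1(\Gamma_0)\oplus H_1(E_+)\oplus H_1(E_-),\qquad E_\pm=\CC/(\ZZ+\tau\ZZ).
\]
We use a canonical basis adapted to this splitting, with the $a$-cycles in $\Lambda$. A basis of holomorphic differentials is
\[
\frac{\lambda^l(\mu-\mu_1)\,d\lambda}{\zeta}\quad(0\leq l<g_0),\qquad
\sqrt\delta\,\frac{(\lambda\pm\sqrt{\mu_1})\,d\lambda}{\zeta}.
\]
Away from the clusters, the first $g_0$ of them tend to $\lambda^ld\lambda/\zeta_0$, and the last two tend to zero. In a cluster, $\sqrt\delta\,d\lambda/\zeta$ tends to a nonzero multiple of $dz$. Hence the first $g_0$ tend to zero there. Each of the last two tends to a nonzero multiple of $dz$ on one torus and to zero on the other.

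It follows that $\mathbf B\to\diag(\mathbf B_0,\tau,\tau)$ and $\bU\to(\bU_0,0,0)$. By (\ref{conv}) we also have $\kappa\to\kappa_0$. Therefore
\begin{equation}
\theta(\bz_0,z_+,z_-)\to\theta(\bz_0;\mathbf B_0)\,\theta(z_+;\tau)\,\theta(z_-;\tau)
\label{prod}
\end{equation}
locally uniformly with all derivatives. All these limits are uniform in $\fq$ on the compact interval.

In real coordinates, the involution $\iota$ does not depend on $\delta$ or $\fq$, so it preserves the zero set of the limit (\ref{prod}). Its linear part $-\sigma$ preserves the first factor and exchanges $E_+$ and $E_-$. Hence $\iota$ acts as $\iota_0$ on $J_0$, and it exchanges $E_+$ and $E_-$ together with their theta zeros and their real directions.

Let $\bD_0$ be the initial phase given by lemma \ref{regular}(b) for $R_0$. Take $z_+=0$. The real circle through $z_+$ misses the zero $(1+\tau)/2$ of $\theta(\cdot\,;\tau)$, so the same holds for its image $z_-\in E_-$. The point $\bD=(\bD_0,z_+,z_-)$ is fixed by $\iota$, and the limit (\ref{prod}) has no zero on the compact set $\bD+T_\Lambda$. Thus $\bD+T_\Lambda$ misses $\Theta$ for small $\delta$. Finally,
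\[
\kappa-\partial_{\bU}^2\ln\theta(\bD)\to\kappa_0-\partial_{\bU_0}^2\ln\theta(\bD_0;\mathbf B_0)=|u_0(0,0)|^2>0,
\]
where $u_0$ is the solution with the phase $\bD_0$. By lemma \ref{sign}, the solution with the phase $\bD$ has $\epsilon=1$ and $u(0,0)\neq0$.

\end{appendices}

\end{document}
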